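# A CENTRAL LIMIT THEOREM FOR TRIGONOMETRIC SUMS ALONG EXPLICIT SEQUENCES OF NEARLY LINEAR GROWTH

Claude

*Autonomous unpublished manuscript*

We show that the trigonometric system obeys the central limit theorem along the times $\lfloor k\log^A k\rfloor$ exactly when $A>1$. We find the threshold among all regular sequences of growth $k^{1+o(1)}$, and we give explicit sets of times, of positive or slowly vanishing density, with a normal limit.

**1. Introduction.** Let $\Omega=[0,1]$ be equipped with the Lebesgue measure $\mathbf P$, and let $X_j(x)=\sqrt2\cos 2\pi jx$, $j\ge1$, so that $\mathbf EX_iX_j=\delta_{ij}$. Given positive integers $n_1<n_2<\cdots$, put

$$S_N=\frac{X_{n_1}+\cdots+X_{n_N}}{\sqrt N}.$$

By Bobkov's concentration theorem for noncorrelated random variables [4], such sums are nearly normal for most large sets of times of small density. That theorem does not identify any particular set. In this paper we prove that some of the simplest sequences of density zero, such as $\lfloor k\log^2k\rfloor$, already have this property.

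Recall that a *Hardy field* is a field of germs of real functions at $+\infty$ which is closed under differentiation. Any function built from $t$ and real constants by arithmetic operations, $\exp$ and $\log$ belongs to a Hardy field. We consider $n_k=\lfloor g(k)\rfloor$, where $g$ belongs to a Hardy field and

$$(1.1)\qquad \frac{g(t)}t\to\infty,\qquad \frac{\log g(t)}{\log t}\to1\qquad(t\to\infty).$$

Finitely many initial terms play no role, and we choose them so that the sequence is positive and increasing. The limit

$$\lambda=\lim_{t\to\infty}\frac{g(t)}{t\log t}\in[0,\infty]$$

always exists. Writing $\Rightarrow$ for convergence in distribution, we have:

THEOREM 1.1. *Assume* (1.1).

(a) *If $\lambda=\infty$, then $S_N\Rightarrow N(0,1)$. More generally, for every real $1$-periodic function $f$ with mean zero and bounded variation on $[0,1]$,*

$$\frac1{\sqrt N}\sum_{k=1}^Nf(n_kx)\Rightarrow N\Big(0,\int_0^1f^2\Big).$$

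(b) *If $0<\lambda<\infty$, there is $c>0$ such that $\liminf_N\mathbf P\{|S_N|>u\}\ge cu^{-4}$ for all large $u$. Hence every limit law of $S_N$ has an infinite fourth moment.*

(c) *If $\lambda=0$, then $S_N\to0$ in probability.*

Thus the central limit theorem holds if and only if $n_k/(k\log k)\to\infty$. It holds for $\lfloor k\log k\log\log k\rfloor$ and for $\lfloor ke^{\sqrt{\log k}}\rfloor$, and it fails for $\lfloor k\log k\rfloor$. The variance in (a) is that of independent observations, which need not be the case for $n_k=2^k$ (cf. [1]).

The central limit theorem for subsequences of the trigonometric system goes back to Salem and Zygmund [19], who assumed $n_{k+1}/n_k\ge q>1$. Erdős [6] relaxed this to $n_{k+1}/n_k\ge1+c_k/\sqrt k$ with $c_k\to\infty$, and showed that no weaker gap condition suffices. Some slower sequences, still of stretched exponential growth, have been treated using their arithmetic properties; see [2], [17], [8] and the survey [1].

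Sequences of polynomial growth have been reached by random choice. This line starts with Salem and Zygmund [20]. Berkes [3] obtained sequences whose gaps tend to infinity arbitrarily slowly, Bobkov [4] and Bobkov and Götze [5] treated general orthonormal systems, and Fukuyama [7] obtained a normal limit with bounded gaps. We know of no earlier example of polynomial growth given by a formula. For $n_k=k^2$ the limit is not normal [13].

The threshold $k\log k$ is due to the smoothness of $g$, and another explicit rule goes below it. Let $\xi_j=\{j\log^2j\}$ be the fractional part of $j\log^2j$. As in [4], write $S_\tau=(\operatorname{card}\tau)^{-1/2}\sum_{j\in\tau}X_j$.

THEOREM 1.2. *Let $p_n\to p\in[0,1)$ and $p_n\ge n^{-o(1)}$. Then the sets*

$$\tau_n=\{j\le n:\ \xi_j<p_n\}$$

*satisfy $\operatorname{card}\tau_n\sim np_n$ and $S_{\tau_n}\Rightarrow N(0,1-p)$.*

This is the same limit as for a random set of density $p_n$. Both normal limit theorems will be proved in a functional form.

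Poisson summation turns our sums into sums of only $N^{o(1)}$ terms, whose phases have size $N^{1+o(1)}$ and depend nonlinearly on $x$. The main point is that these phases are asymptotically independent, for an analytic rather than an arithmetic reason. Computing moments of a short dual sum is familiar from lattice point problems; see Hughes and Rudnick [11]. Linear combinations of nonlinear phases were estimated through their higher derivatives by Technau and Yesha [23] and by Lutsko and Technau [15], in the study of local statistics modulo one. The borderline case (b) is related to the Hardy–Littlewood series $\sum e^{icn\log n}e^{inx}$ ([24], Chapter V). The short length of the dual sum is essential, and we obtain nothing for $\lfloor k^c\rfloor$ with a fixed $c>1$.

Section 2 contains a general limit theorem for oscillating sums, and Section 3 verifies its main hypothesis for functions from Hardy fields. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. In Section 6 we deduce deterministic versions of the theorems of Berkes and Fukuyama, and we pass to other orthonormal systems.

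**2. Sums of rapidly oscillating terms.** Write $e(x)=e^{2\pi ix}$. Let $Z$ be a complex normal random variable whose real and imaginary parts are independent and $N(0,\frac12)$. A complex Brownian motion is normalized to be distributed as $Z$ at time $1$. We call convergence in distribution *mixing* if it holds, with the same limit, under every probability measure that is absolutely continuous with respect to $\mathbf P$. Bounds such as $N^{o(1)}$ are uniform in $x$ and in the indices of summation, but may depend on fixed parameters.

We use three classical estimates ([9], Theorems 2.1 and 2.2; [21], Chapter VIII). Sums and integrals in them are taken over an interval.

- If $f'$ is monotone and stays at distance at least $\theta$ from the integers, then $\sum e(f(k))=O(1/\theta)$ (the Kusmin–Landau inequality).
- If $|f''|\asymp\mu$ and the interval has length at most $N$, then $\sum e(f(k))=O(N\sqrt\mu+1/\sqrt\mu)$ (the second derivative test).
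- If $|\Psi^{(j)}|\ge\mu$ for some $j\ge2$, then $|\int Ae(\Psi)|\le C_j\mu^{-1/j}(\sup|A|+\int|A'|)$ (van der Corput's lemma).

Fix an interval $I\subset[0,1]$ and an integer $q\ge1$. Consider

$$(2.1)\qquad T_N(x)=\sum_\nu\sum_{a=1}^qA_{\nu,a}(x)\,e(a\varphi_\nu(x)),\qquad x\in I,$$

where $\nu$ takes at most $N^{o(1)}$ values and all the functions depend on $N$. Each $A_{\nu,a}$ vanishes outside an interval $J_\nu\subset I$. On $J_\nu$, both $A_{\nu,a}$ and the real function $\varphi_\nu$ are smooth. We impose three conditions.

(A1) On $J_\nu$ we have $|A'_{\nu,a}|\le N^{o(1)}$, and $|\varphi_\nu^{(j)}|\le N^{1+o(1)}$ for each $j\ge1$.

(A2) Uniformly on $I$, $\max_{\nu,a}|A_{\nu,a}|\to0$ and $\sum_{\nu,a}|A_{\nu,a}|^2\to\sigma^2$, where $\sigma$ is a bounded function.

(A3) For any nonzero integers $c_1,\dots,c_r$ and any $\varepsilon>0$, there is $\eta>0$ with the following property. For all large $N$ and all distinct $\nu_1,\dots,\nu_r$, the function $\Psi=\sum c_i\varphi_{\nu_i}$ satisfies

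$$(2.2)\qquad \max_{1\le j\le r}|\Psi^{(j)}|\ge N^{1-\varepsilon}$$

on $J_{\nu_1}\cap\cdots\cap J_{\nu_r}$, outside a set of measure at most $N^{-\eta}$.

PROPOSITION 2.1. *Assume* (A1)–(A3). *If $x$ is uniformly distributed on $I$, then $T_N(x)\Rightarrow\sigma(x)Z$, with $Z$ independent of $x$.*

PROOF. Expand $\int_IT_N^k\overline{T_N}^{\,l}dx$, with $k,l$ fixed. There are $N^{o(1)}$ terms, each of the form $\int_JAe(\Psi)$. Here $J$ is an interval, $|A|+|A'|\le N^{o(1)}$ on $J$, and $\Psi$ is a combination of the $\varphi_\nu$ with bounded integer coefficients.

Suppose that $r\ge1$ of these coefficients are nonzero. Put $\varepsilon=1/(8r)$, and cut $J$ into at most $N^{2\varepsilon}+1$ intervals of length at most $N^{-2\varepsilon}$. The intervals on which (2.2) fails everywhere contribute at most $N^{-\eta+o(1)}$ in total.

On each of the other intervals, (A1) shows that $|\Psi^{(j)}|\ge\frac12N^{1-\varepsilon}$ throughout, for some $j\le r$. If $j\ge2$, van der Corput's lemma bounds the integral over this interval by $N^{-(1-\varepsilon)/r+o(1)}$. If $j=1$, integration by parts and the bound on $\Psi''$ give $N^{-1+\varepsilon+o(1)}$. Therefore

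$$\Big|\int_JAe(\Psi)\Big|\le N^{-\eta+o(1)}+N^{-1/(2r)},$$

and the sum of all such terms tends to zero.

The terms in which all coefficients vanish add up to the integral over $I$ of the corresponding mixed moment of

$$T^*=\sum_\nu\sum_aA_{\nu,a}(x)e(a\theta_\nu),$$

where the $\theta_\nu$ are independent and uniform on $[0,1]$. For fixed $x$, this is a sum of independent centered variables whose sup-norms tend to zero uniformly. Also $\mathbf E(T^*)^2=0$ and $\mathbf E|T^*|^2\to\sigma^2(x)$. Thus its cumulants of order at least three tend to zero, and its moments tend to those of $\sigma(x)Z$, uniformly in $x$. Since $\sigma$ is bounded, the limit law is determined by its moments. $\square$

Sums of the form (2.1) will arise from a smoothed version of van der Corput's transformation.

LEMMA 2.2. *Let $w$ be a smooth complex function with compact support in $(\delta,1)$, where $\delta>0$. Let $f$ be real and smooth on $[\delta N,N]$, and suppose that, for some $M\ge1$,*

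$$|f''|\ge cM/N,\qquad |f^{(j)}|\le C_jMN^{1-j}\quad(j\ge2).$$

*For the integers $m$ in the range of $f'$, define $t_m$ by $f'(t_m)=m$. Then*

$$(2.3)\qquad \sum_kw(k/N)e(f(k))=\sum_m\frac{w(t_m/N)}{|f''(t_m)|^{1/2}}\,e\big(f(t_m)-mt_m\pm\tfrac18\big)+O(1),$$

*where the sign is that of $f''$, and*

$$(2.4)\qquad \sum_m\frac{|w(t_m/N)|^2}{N|f''(t_m)|}=\|w\|_2^2+O(1/M).$$

*The implied constants depend only on $w$, $\delta$, $c$ and the $C_j$.*

PROOF. By Poisson summation, the left-hand side of (2.3) equals

$$\sum_{m\in\mathbf Z}N\int w(s)e(NMf_m(s))\,ds,\qquad f_m(s)=\frac{f(Ns)-mNs}{NM}.$$

We have $|f_m''|\ge c$, and the derivatives of $f_m$ of each order $j\ge2$ are bounded. There are $O(M)$ integers in the range of $f'$. For each of them, the stationary phase formula ([10], Section 7.7) gives the stated term with error $O(N(NM)^{-3/2})$.

If $m$ lies at distance $d>0$ from the range of $f'$, then $|f_m'|\ge c'(1+d/M)$ on the support of $w$. Two integrations by parts bound its term by $O(N(NM)^{-2}(1+d/M)^{-2})$. Summing these errors gives (2.3).

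Let $t(u)$ be the inverse function of $f'$. The sum in (2.4) is the sum over the integers of the function $|w(t(u)/N)|^2|t'(u)|/N$. This function has integral $\|w\|_2^2$ and total variation $O(1/M)$. $\square$

For the functional limit theorems we use the Carleson–Hunt theorem [12], which states that the maximal partial sum operator for Fourier series is bounded on $L^p$, $1<p<\infty$.

LEMMA 2.3. *Let $W_N(s)=\sum_{k\le sN}b_{N,k}e(n_kx)$, $0\le s\le1$, with complex $b_{N,k}$. Suppose that for all $s_1<s_2$, the increment $D=W_N(s_2)-W_N(s_1)$ satisfies $D\Rightarrow\sqrt{s_2-s_1}\,Z$ and $\mathbf E|D|^2\to s_2-s_1$. Then $(W_N)$ is tight in the Skorokhod space, under $\mathbf P$ and under every absolutely continuous probability measure.*

PROOF. Take $s_2-s_1=1/m$, and write $D=D_1+D_2$ with $D_1=D1_{\{|D|\le1\}}$. By the assumptions,

$$\limsup_N\mathbf E|D_1|^4\le\frac2{m^2},\qquad \lim_N\mathbf E|D_2|^2=\frac1m\mathbf E|Z|^21_{\{|Z|^2>m\}}\le\frac2{m^2}.$$

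For $s_1\le s\le s_2$, the function $W_N(s)-W_N(s_1)$ is a partial sum of the Fourier series of $D$. Applying the Carleson–Hunt theorem to $D_1$ in $L^4$ and to $D_2$ in $L^2$, we get

$$\limsup_N\mathbf P\Big\{\sup_{s_1\le s\le s_2}|W_N(s)-W_N(s_1)|>\varepsilon\Big\}\le C(\varepsilon^{-4}+\varepsilon^{-2})m^{-2}.$$

Summing over $m$ consecutive intervals gives the usual criterion for tightness in terms of the modulus of continuity. This criterion is inherited by absolutely continuous measures. $\square$

**3. Functions from Hardy fields.** Elements of a Hardy field are eventually monotone. So their quotients have limits, and l'Hôpital's rule can be read in both directions. We may assume that the field contains $t$ and the real constants, and that it is closed under $\exp$ and under $\log$ of positive elements [18].

Assume (1.1), and put $M(t)=tg''(t)$. By l'Hôpital's rule,

$$g'\sim g/t\to\infty,\qquad M/g'\to0,\qquad M\to\lambda.$$

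Since $g''$ is not integrable, $M(t)\ge\log^{-2}t$ for large $t$. Thus both $g'$ and $M$ are of the form $t^{o(1)}$. Applying the rule successively to $\log|g^{(j)}|/\log t$, we find that $g'$ and $M$ are slowly varying and that

$$(3.1)\qquad g^{(j)}(t)\sim(-1)^j(j-2)!\,M(t)\,t^{1-j},\qquad j\ge2.$$

We need a finer description of $g$ as a function of $g'$. Define $\ell$ by

$$\ell(v)=\log g(t),\qquad v=\log g'(t).$$

Regarded as functions of $v$, the elements of our field again form a Hardy field. We have

$$\ell'(v)=\frac{g'^2}{gg''}\sim\frac{g'}M\to\infty.$$

It follows that $v^2\ell''(v)\to\infty$, since otherwise $\ell''$ would be integrable. Hence $\rho=(\ell'')^{-1/2}$ satisfies $\rho=o(v)$ and $\rho'\to0$. Since $1/\rho$ is not integrable, $\rho F'\to0$ for every element $F$ of the field that has a finite limit.

Now put $\beta_j=\rho^j\ell^{(j)}$. Then $\beta_2=1$ and $\beta_{j+1}=\rho\beta_j'-j\rho'\beta_j$, so $\beta_j\to0$ for all $j\ge3$. Also $\rho(v+z\rho(v))/\rho(v)\to1$, locally uniformly in $z$. Set

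$$v_0=\log g'(N),\qquad \Lambda=\ell'(v_0),\qquad \gamma=\frac1{\Lambda\rho(v_0)}.$$

These facts show that

$$(3.2)\qquad K_N(z):=\exp\big\{\ell(v_0+\rho(v_0)z)-\ell(v_0)-\Lambda\rho(v_0)z\big\}\to e^{z^2/2}$$

locally uniformly, together with all derivatives. By the definition of $K_N$,

$$(3.3)\qquad e^{\ell(v_0+u/\Lambda)}=g(N)\,e^uK_N(\gamma u).$$

Furthermore,

$$(3.4)\qquad \Lambda\to\infty,\qquad \Lambda\le N^{o(1)},\qquad \gamma\to0,\qquad \gamma\ge N^{-o(1)}.$$

The last two relations follow from $\gamma^2=-(1/\ell')'(v_0)$ and $\rho(v_0)\le v_0\le\log N$.

Fix $\delta\in(0,1)$, positive integers $Q$ and $L$, and a closed interval $I\subset[0,1]$ containing no point of $Q^{-1}\mathbf Z$. Let $\nu=(h,m)$, where $h,m\in Q^{-1}\mathbf Z$ and $|m|\le L$. Denote by $J_\nu$ the set of $x\in I$ for which the equation

$$(x+m)g'(t)=h$$

has a solution $t=t_\nu(x)$ in $[\delta N,N]$. This set is an interval, and it is empty unless $|h|=O(g'(N))$. Put

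$$(3.5)\qquad \varphi_\nu(x)=(x+m)g(t_\nu)-ht_\nu,\qquad\text{so that}\qquad \varphi_\nu'(x)=g(t_\nu)=\exp\ell\Big(\log\frac h{x+m}\Big).$$

LEMMA 3.1. *For each $j\ge1$, $|\varphi_\nu^{(j)}|\le N^{1+o(1)}$ on $J_\nu$. Moreover, fix nonzero integers $c_1,\dots,c_r$, and let $\Psi=\sum c_i\varphi_{\nu_i}$ with distinct $\nu_i=(h_i,m_i)$. Then, uniformly in the $\nu_i$ and in $x_0\in\bigcap J_{\nu_i}$,*

$$\max_{1\le j\le r}|\Psi^{(j)}(x_0)|\ge N^{1-o(1)}.$$

PROOF. It suffices to show that every sequence of such data, with $N\to\infty$, has a subsequence along which the bounds hold. So we may assume that the $m_i$ are fixed and that $x_0\to x_*\in I$. Define $u_i$ and $\kappa_m$ by

$$\log\frac{h_i}{x_0+m_i}=v_0+\frac{u_i}\Lambda,\qquad \kappa_m(s)=-\Lambda\log\Big(1+\frac s{\Lambda(x_0+m)}\Big).$$

The $u_i$ are bounded, because $t_{\nu_i}\in[\delta N,N]$ and $g''/g'\asymp1/(\Lambda N)$ on this interval. Also $\kappa_m(s)\to-s/(x_*+m)$ locally uniformly, with all derivatives. By (3.3) and (3.5),

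$$\varphi'_{\nu_i}(x_0+s/\Lambda)=g(N)\,e^{u_i+\kappa_{m_i}(s)}K_N\big(\gamma u_i+\gamma\kappa_{m_i}(s)\big).$$

This gives $|\varphi_{\nu_i}^{(j)}(x_0)|\le C_jg(N)\Lambda^{j-1}$, which is the first assertion.

Put $b_i=\gamma u_i$, and group the terms according to the value of $m_i$:

$$(3.6)\qquad \frac{\Psi'(x_0+s/\Lambda)}{g(N)}=\sum_me^{\kappa_m(s)}P_m(\gamma\kappa_m(s)),\qquad P_m(z)=\sum_{i:\,m_i=m}c_ie^{u_i}K_N(z+b_i).$$

We first rule out excessive cancellation within one group. Number its elements $1,\dots,p$, where $p=p_m$. Their $h_i$ are distinct and have the same sign. Hence $b_i\to0$, while

$$|b_i-b_l|=\gamma\Lambda\,|\log(h_i/h_l)|\ge N^{-o(1)},\qquad i\ne l.$$

Let $D_k(z)$ be the divided difference of $K_N$ at the nodes $z+b_1,\dots,z+b_k$. Newton's interpolation formula gives

$$P_m=\sum_{k=1}^pd_kD_k,\qquad d_k=\sum_{i=k}^pc_ie^{u_i}\prod_{l<k}(b_i-b_l).$$

The coefficient $d_p$ consists of a single product, so $d:=\max_k|d_k|\ge N^{-o(1)}$.

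By (3.2), $D_k$ converges with all derivatives to $(e^{z^2/2})^{(k-1)}/(k-1)!$. The matrix with entries $(e^{z^2/2})^{(j+k)}|_{z=0}$, $0\le j,k<p$, is the moment matrix of the standard normal law, and so is nonsingular. Consequently, for large $N$,

$$\max_{j<p}|P_m^{(j)}(0)|\ge cd,\qquad \sup_{|z|\le1}|P_m^{(j)}(z)|\le C_jd\quad(j\ge0).$$

Put $\alpha_m=\max_{j<p}\gamma^j|P_m^{(j)}(0)|$. Then

$$\alpha_m\ge c\gamma^{p-1}d\ge N^{-o(1)}.$$

The derivatives of $u\mapsto P_m(\gamma u)/\alpha_m$ of order $j\ge p$ are $O(\gamma)$ on compact sets. By Taylor's formula, along a subsequence these functions converge, with all derivatives, to a nonzero polynomial of degree less than $p$.

It remains to rule out cancellation between groups. Divide (3.6) by $\alpha=\max_m\alpha_m$. Along a further subsequence, the result converges with all derivatives to

$$\sum_m\pi_m(s)\,e^{-s/(x_*+m)},$$

where the polynomials $\pi_m$ have degree less than $p_m$ and are not all zero. The exponents are distinct, so this function is not identically zero. It solves a linear differential equation with constant coefficients of order $\sum p_m=r$. Hence one of its derivatives of order $0,\dots,r-1$ is nonzero at $s=0$. Since $d/dx=\Lambda\,d/ds$ and $\Lambda\ge1$, we conclude that

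$$\max_{1\le j\le r}|\Psi^{(j)}(x_0)|\ge c\,\alpha\,g(N)\ge N^{1-o(1)}.\qquad\square$$

**4. Theorem 1.1 and its generalization.** We keep the assumption (1.1), and we introduce the processes

$$W_{N,a}(s)=\frac1{\sqrt N}\sum_{k\le sN}e(an_kx),\qquad 0\le s\le1,\quad a=1,2,\dots.$$

THEOREM 4.1. *If $\lambda=\infty$, then for every $q$ the processes $W_{N,1},\dots,W_{N,q}$ converge jointly, in the Skorokhod space, to independent complex Brownian motions. The convergence is mixing.*

We begin by removing the integer parts. This step is valid for every $\lambda$. Applying the second derivative test on dyadic intervals, we get, for $n\le N$ and $y\ne0$,

$$(4.1)\qquad \Big|\sum_{k\le n}e(yg(k))\Big|\le N^{1/2+o(1)}\big(|y|^{1/2}+|y|^{-1/2}\big).$$

By Weyl's criterion, the points $(k/N,\{g(k)\})$, $k\le N$, become equidistributed in the unit square.

Let $w^0$ be a complex step function on $[0,1]$, and let $w$ and $\chi$ be smooth functions with compact support in $(0,1)$. By orthogonality and equidistribution, for each $a\geq 1$,

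$$(4.2)\qquad \mathbf E\Big|\frac1{\sqrt N}\sum_{k\le N}\big(w^0(k/N)-w(k/N)\chi(\{g(k)\})\big)e(an_kx)\Big|^2\to\iint|w^0(s)-w(s)\chi(u)|^2ds\,du.$$

The limit can be made arbitrarily small by taking $w$ close to $w^0$ and $\chi$ close to $1$ in $L^2$.

Put $\hat\chi(y)=\int\chi(u)e(-yu)\,du$. Expanding the smooth periodic function $\chi(\{u\})e(-ax\{u\})$ in a Fourier series, we obtain

$$(4.3)\qquad \frac1{\sqrt N}\sum_kw(k/N)\chi(\{g(k)\})e(an_kx)=\sum_{m\in a^{-1}\mathbf Z}\hat\chi(a(x+m))\,U(a(x+m)),$$

where

$$U(y)=\frac1{\sqrt N}\sum_kw(k/N)e(yg(k)).$$

The frequencies $g(k)$ in $U$ differ from one another by at least $1$. By the mean value theorem of Montgomery and Vaughan [16], the integral of $|U|^2$ over any unit interval is therefore at most $C\sup|w|^2$. Since $\hat\chi$ decreases rapidly, the part of (4.3) with $|m|>L$ tends to zero in $L^2(\mathbf P)$ as $L\to\infty$, uniformly in large $N$.

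PROOF OF THEOREM 4.1. We claim that, for all complex step functions $w^0_1,\dots,w^0_q$,

$$(4.4)\qquad \frac1{\sqrt N}\sum_{a\le q}\sum_{k\le N}w_a^0(k/N)e(an_kx)\Rightarrow\Big(\sum_a\|w_a^0\|_2^2\Big)^{1/2}Z,$$

and that the convergence is mixing. Taking real parts in (4.4) gives convergence of the finite-dimensional distributions, by the Cramér–Wold device. Lemma 2.3 then gives tightness of each component.

Put $Q=q!$. Every density can be approximated in $L^1$ by step functions built from closed intervals $I$ that avoid $Q^{-1}\mathbf Z$. So it is enough to prove (4.4) for $x$ uniform on such an interval.

Choose smooth approximations $w_a$ to $w_a^0$, supported in $(\delta,1)$, and a function $\chi$ as above. Truncate (4.3) to $|m|\le L$ and sum over $a$. Apply Lemma 2.2 to each remaining term, with $f(t)=a(x+m)g(t)$ and $M=M(N)$. Its assumptions hold by (3.1), because $M(N)\to\infty$ and $x+m$ stays away from zero.

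Up to a uniform error $o(1)$, the result is a sum (2.1) with the phases (3.5). The amplitudes are

$$A_{\nu,a}(x)=\hat\chi(a(x+m))\,\frac{w_a(t_\nu/N)\,e(\pm\frac18)}{\sqrt{Na|x+m|\,g''(t_\nu)}}$$

when $ah$ and $am$ are integers, and zero otherwise. The index $\nu$ takes $O(g'(N))=N^{o(1)}$ values.

Since $|t_\nu'(x)|=g'/(|x+m|g'')=O(N\Lambda)$, we have $A'_{\nu,a}=O(\Lambda)$. Together with Lemma 3.1, this gives (A1) and (A3). Next, $|A_{\nu,a}|^2=O(1/M(N))\to0$. By (2.4), condition (A2) holds with

$$\sigma^2(x)=\sum_a\|w_a\|_2^2\sum_{m\in a^{-1}\mathbf Z,\ |m|\le L}|\hat\chi(a(x+m))|^2.$$

By Proposition 2.1, the truncated sum converges in distribution to $\sigma(x)Z$.

As $L\to\infty$, the inner sum in $\sigma^2(x)$ tends to $\|\chi\|_2^2$ for every $x$, by Parseval's identity. Letting $L\to\infty$, and then $w_a\to w_a^0$ and $\chi\to1$ in $L^2$, we obtain (4.4) from (4.2). $\square$

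PROOF OF THEOREM 1.1. (a) For trigonometric polynomials $f$, the assertion follows from Theorem 4.1. In general $|\hat f(a)|\le C/|a|$, and we must show that the harmonics with $|a|>q$ are negligible.

Let $D(b)$ be the number of $k\le N$ for which $b$ divides $n_k$, that is, $\{g(k)/b\}<1/b$. The Erdős–Turán inequality [14] with $b$ frequencies, together with (4.1), gives

$$D(b)\le CN/b+N^{1/2+o(1)}\sqrt b\le C'N/b,\qquad b\le N^{1/4}.$$

For larger $b$ we use the trivial bound $D(b)\le n_N/b$.

The second moment of the contribution of the harmonics $|a|>q$ is at most

$$\frac CN\sum_{a_1,a_2>q}\frac{\operatorname{card}\{k,l\le N:\ a_1n_k=a_2n_l\}}{a_1a_2}.$$

Write $a_i=db_i$ with $b_1,b_2$ coprime, and put $b=\max(b_1,b_2)$. The numerator is at most $D(b)$, and $d>q/b$. Summing over $d$ and over the smaller of $b_1,b_2$, we bound the last display by

$$\frac CN\sum_{b\ge1}D(b)\,\frac{1+\log b}b\,\min\Big\{1,\frac bq\Big\}\le\frac{C\log^2(2q)}q+N^{-1/4+o(1)}.$$

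Letting $N\to\infty$ and then $q\to\infty$ proves (a).

(b) Here the constants $c,C$ may depend on $\lambda$. Fix a small $\eta>0$. Take a smooth $\psi$ supported in $[\eta,2\eta]$, with $0\le\psi\le1$ and $\int\psi=\eta/2$, and put

$$Y(x)=\sqrt{\frac2N}\sum_{N/2<k\le N}\cos 2\pi xg(k).$$

The Fourier transform of $\psi$ decreases rapidly, and the gaps of $(n_k)$ tend to infinity. Hence only the diagonal terms matter when $\int\psi S_N^2$ and $\int\psi S_NY$ are expanded. For $\eta\le1/12$ we have $\cos2\pi x\{g(k)\}\ge\frac12$ on the support of $\psi$. Therefore

$$(4.5)\qquad \int\psi S_N^2\to\frac\eta2,\qquad \liminf_N\int\psi S_NY\ge\frac\eta8.$$

Let $B$ be the set of $x\in[\eta,2\eta]$ for which $xg'(N)$ is within $2\lambda\eta$ of an integer. Since $g'(N)\to\infty$, we have $\mathbf P(B)\to4\lambda\eta^2$. For $t\in[N/2,N]$ and large $N$,

$$0\le x(g'(N)-g'(t))\le2\eta(\lambda\log2+o(1))\le\tfrac32\lambda\eta.$$

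By the Kusmin–Landau inequality, $Y\to0$ uniformly on $[\eta,2\eta]\setminus B$. By the second derivative test, $|Y|\le C\eta^{-1/2}$ on all of $[\eta,2\eta]$.

Put $E=\{|S_N|>u\}$, and split $B$ into $B\setminus E$ and $B\cap E$. By (4.5) and Cauchy's inequality,

$$\frac\eta8-o(1)\le C\eta^{-1/2}\Big(u\,\mathbf P(B)+\int_E\psi|S_N|\Big)\le C_1u\eta^{3/2}+C_1\sqrt{\mathbf P(E)}.$$

For large $u$ we may take $\eta=(16C_1u)^{-2}$. This gives $\liminf_N\mathbf P(E)\ge c\eta^2=c'u^{-4}$.

(c) By (4.2) and (4.3) with $a=1$, it suffices to show that $U(x+m)\to0$ in probability, for each fixed $m$ and $w$. Since $M\to0$, we have $g'(t)-g'(N)\to0$ uniformly on $[\delta N,N]$. The set of $x$ for which $(x+m)g'(N)$ is within $\varepsilon$ of an integer has measure $2\varepsilon+o(1)$. Off this set, the Kusmin–Landau inequality and summation by parts give $U(x+m)=O(N^{-1/2}/\varepsilon)$. $\square$

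**5. Proving Theorem 1.2.** We prove a more general statement, in which $\xi_j=\{j\log^2j\}$ takes the place of a sequence of independent uniform random variables. Denote by $\|F\|_{BV}$ the sum of $\sup|F|$ and the total variation of $F$.

THEOREM 5.1. *Let $F_N:[0,1)\to\mathbf C$ satisfy $\int|F_N-\int F_N|^2=1$ and $\|F_N\|_{BV}\le N^{o(1)}$. Then the processes*

$$\frac1{\sqrt N}\sum_{j\le sN}F_N(\xi_j)e(jx),\qquad 0\le s\le1,$$

*converge to a complex Brownian motion, and the convergence is mixing.*

Put $G(t)=t\log^2t$, so that

$$G'(t)=(1+\log t)^2-1,\qquad G''(t)=2(1+\log t)/t.$$

The second derivative test gives $|\sum_{j\le n}e(hG(j))|\le C\sqrt{|h|n\log n}$ for integers $h\ne0$ and $n\ge2$. By the Erdős–Turán inequality with $n^{1/3}$ frequencies, and by Koksma's inequality [14],

$$(5.1)\qquad \Big|\sum_{j\le n}F(\xi_j)-n\int_0^1F\Big|\le Cn^{3/4}\|F\|_{BV}.$$

In particular, $\operatorname{card}\tau_n=np_n+O(n^{3/4})$. Theorem 1.2 thus follows from Theorem 5.1 with $F_n=1_{[0,p_n)}/\sqrt{p_n(1-p_n)}$.

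The phases are now as follows. Let $\nu=(h,m)$ be a pair of integers with $h\ne0$ and $|h|,|m|\le N^{o(1)}$. Let $J_\nu$ be the interval of those $x\in[0,1]$ for which the equation $hG'(t)+x=m$ has a solution $t=t_\nu(x)\in[\delta N,N]$. Put $\varphi_\nu(x)=hG(t_\nu)+(x-m)t_\nu$. Then

$$(5.2)\qquad \varphi_\nu'=t_\nu=e^{y-1},\qquad y=\sqrt{\frac{b-x}h},\qquad b=h+m.$$

Induction on $j$ shows that

$$(5.3)\qquad \frac{d^j}{dx^j}e^{\pm y}=\frac{B_j(\pm y)}{(2(x-b))^j}\,e^{\pm y},$$

where $B_0=1$ and $B_{j+1}(y)=yB_j(y)+yB_j'(y)-2jB_j(y)$. Each $B_j$ has integer coefficients and degree $j$. On $J_\nu$ we have $y\asymp\log N$ and $|x-b|\ge y^2$, so $|\varphi_\nu^{(j)}|\le C_jN$.

Since $h$ is unbounded here, we replace the compactness argument of Lemma 3.1 by an algebraic one.

LEMMA 5.2. *The phases* (5.2) *satisfy* (A3).

PROOF. Let $\nu_i=(h_i,m_i)$, $i\le r$, be distinct, with corresponding $y_i$, $b_i$ and $t_i$. We may assume that $J=\bigcap J_{\nu_i}$ has nonempty interior. Put

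$$\Delta(x;y_1,\dots,y_r)=\det\big[(2(x-b_i))^{r-1-j}B_j(y_i)\big]_{0\le j<r,\ 1\le i\le r},$$

$$P(x)=\prod\Delta(x;\pm y_1,\dots,\pm y_r),$$

where the product runs over all $2^r$ choices of signs. The product is even in each $y_i$, and $y_i^2=(b_i-x)/h_i$. So, for some $d=d(r)\ge1$, the function $(h_1\cdots h_r)^dP(x)$ is a polynomial in $x$ with integer coefficients and degree at most $d$.

We claim that $P\not\equiv0$. Otherwise one of its analytic factors vanishes identically on $J$. By (5.3), this factor is the Wronskian of the functions $e^{\epsilon_iy_i}$, for some signs $\epsilon_i$, up to a nonvanishing multiplier. Hence there is a relation

$$\sum_i\alpha_ie^{\epsilon_iy_i}=0$$

with constant coefficients, where, say, $\alpha_1\ne0$. Continue it analytically along a loop that winds once around $b_1$ and does not wind around any $b_i\ne b_1$. This changes the sign of exactly those $y_i$ for which $b_i=b_1$. Subtracting the two relations, we get

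$$\sum_{i:\,b_i=b_1}\alpha_i\epsilon_i\sinh\big(|h_i|^{-1/2}\sqrt{|b_1-x|}\big)=0,\qquad x\in J.$$

The $h_i$ in this sum are distinct and have the same sign. But the functions $\sinh(\beta z)$ with distinct $\beta>0$ are linearly independent. This contradiction proves the claim.

The leading coefficient of $P$ is therefore at least $N^{-o(1)}$ in absolute value. Put $\eta=\varepsilon/(4d)$, and discard those $x$ that lie within $N^{-2\eta}$ of a root of $P$. For large $N$, the discarded set has measure at most $N^{-\eta}$. For the remaining $x\in J$ we have $|P(x)|\ge N^{-\varepsilon/2-o(1)}$. Every factor of $P$ is at most $N^{o(1)}$ in absolute value, so

$$|\Delta(x;y_1,\dots,y_r)|\ge N^{-\varepsilon/2-o(1)}.$$

Thus the matrix $[e^{-y_i}(e^{y_i})^{(j)}]_{j,i}$ has bounded entries, and its determinant is at least $N^{-\varepsilon/2-o(1)}$ in absolute value. It maps the vector $(c_it_i)_{i\le r}$, whose length is at least $\delta N$, to $(\Psi'(x),\dots,\Psi^{(r)}(x))$. Cramer's rule now gives (2.2). $\square$

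PROOF OF THEOREM 5.1. The mean of $F_N$ contributes at most $N^{-1/2+o(1)}/|\sin\pi x|$, uniformly in $s$. So we may assume that $\int F_N=0$. By (5.1),

$$\frac1N\sum_{j\le sN}|F_N(\xi_j)|^2\to s.$$

By Lemma 2.3 and orthogonality, as in Section 4, it is enough to prove that

$$(5.4)\qquad \frac1{\sqrt N}\sum_jw(j/N)F_N(\xi_j)e(jx)\Rightarrow\|w\|_2Z,$$

where $w$ is smooth with compact support in $(\delta,1)$, and $x$ is uniform on an arbitrary interval $I\subset[0,1]$.

Let $\tilde F_N$ be the Fourier sum of $F_N$ of order $H=\lceil\|F_N\|_{BV}^2\log N\rceil$. Then $H\le N^{o(1)}$, $\|F_N-\tilde F_N\|_2\to0$ and $\|\tilde F_N\|_{BV}\le N^{o(1)}$. Applying (5.1) to $|F_N-\tilde F_N|^2$, we see that $F_N$ may be replaced by $\tilde F_N$ in (5.4).

For $0<|h|\le H$, apply Lemma 2.2 with $f(t)=hG(t)+xt$ and $M=|h|\log N$. Up to a uniform error $o(1)$, we obtain a sum (2.1) with $q=1$, the phases (5.2) and the amplitudes

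$$A_\nu(x)=\hat F_N(h)\,\frac{w(t_\nu/N)\,e(\pm\frac18)}{\sqrt{N|h|G''(t_\nu)}}.$$

Here $|m|=O(H\log^2N)$, so there are $N^{o(1)}$ indices. Since $t_\nu'=O(N)$, condition (A1) holds. Moreover $|A_\nu|^2=O(1/\log N)$, and by (2.4),

$$\sum_\nu|A_\nu|^2=\|\tilde F_N\|_2^2\big(\|w\|_2^2+O(1/\log N)\big)\to\|w\|_2^2.$$

This is (A2), and (A3) is Lemma 5.2. Proposition 2.1 gives (5.4). $\square$

**6. Other sequences and other orthonormal systems.** Theorem 1.2 also produces infinite sequences.

COROLLARY 6.1. *Let $p:[0,\infty)\to(0,1)$ be nonincreasing and slowly varying, with $p(t)\to0$. Let $n_1<n_2<\cdots$ be the integers $j$ such that $\{j\log^2j\}<p(j)$. Then $n_k\sim k/p(n_k)$ and $S_N\Rightarrow N(0,1)$.*

PROOF. The terms of the sequence up to $n$ include the set $\tau_n$ of Theorem 1.2 with $p_n=p(n)$. By (5.1), applied on dyadic intervals, the number of further terms is at most

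$$\sum_{0\le i\le\log_2n}2^{-i}n\big(p(2^{-i-1}n)-p(n)\big)+O(n^{3/4}).$$

This is $o(np(n))$, by dominated convergence, since slow variation gives $p(2^{-i}n)\le C2^{i/2}p(n)$. By orthogonality, these terms do not affect the limit. $\square$

Thus $n_k/k$ may tend to infinity as slowly as we wish. For the same reason as in the proof, inserting additional times with spacing about $p(j)^{-2}$ near $j$ does not change the limit. This gives explicit sequences whose gaps grow arbitrarily slowly, as in Berkes's theorem [3].

A deterministic counterpart of Fukuyama's theorem [7] is obtained as follows. Take all even numbers, together with the odd numbers $2j+1$ for which $\xi_j<\frac12$. All gaps equal $1$ or $2$. The even numbers contribute a Dirichlet kernel, which is negligible in probability. By (5.1), the first $N$ terms correspond to $j\le(\frac23+o(1))N$. Theorem 5.1, applied at the point $2x$ with $F_N=2\cdot1_{[0,1/2)}$, then gives $S_N\Rightarrow N(0,\frac16)$. The factor $e(x)$ is harmless, because the convergence is mixing and $Z$ is rotationally invariant.

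Finally, the mixing property extends Theorem 1.1(a) beyond the trigonometric system.

COROLLARY 6.2. *Let $X_1,X_2,\dots$ be random variables on any probability space such that, almost surely,*

$$X_j=\sqrt2\,R\cos(2\pi j\theta+\beta)+o(j^{-1/2}),$$

*where $R,\theta,\beta$ are real random variables and $\theta$ has a density. If $n_k=\lfloor g(k)\rfloor$ with* (1.1) *and $\lambda=\infty$, then $S_N\Rightarrow R\zeta$, where $\zeta$ is standard normal and independent of $R$.*

PROOF. Since $n_k\ge k$, the remainders contribute $o(1)$ to $S_N$. Conditionally on any event of positive probability, $\theta$ still has a density. By Theorem 4.1, the triple $(R,\beta,N^{-1/2}\sum_{k\le N}e(n_k\theta))$ therefore converges in distribution to $(R,\beta,Z)$, with $Z$ independent of $(R,\beta)$. It remains to note that $\sqrt2\,\operatorname{Re}(e^{i\beta}Z)$ is standard normal for each fixed $\beta$. $\square$

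By Darboux's formula ([22], Theorem 8.21.8), the corollary applies to all orthonormal Jacobi polynomials. The limit is the Gaussian mixture $\Phi_R$ which appears in [4], Theorem 5.2, for a typical set of times.
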